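# Hrushovski's non-collapsed structure is geometrically prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasson and Mermelstein found a proper reduct of Hrushovski's non-collapsed structure with the same geometry, as a first step towards deciding whether that structure is geometrically prime. We prove that it is. More strongly, every non-disintegrated reduct defines a copy of the original structure, and of its analogue in every arity.

## 1. Introduction

A *signature* L is a countable set of relation symbols of bounded arity, each with a prescribed group of coordinate symmetries. Relations hold only of tuples of distinct elements. An *instance* of a relation is an orbit of such a tuple under its symmetry group. For a finite L-structure put

δ(A) = |A| − (number of instances in A).

Let M_L be the countable generic structure for this predimension, that is, the non-collapsed construction of [H]. Write M = (M,R) for the case of one fully symmetric ternary relation. A relation allowing repeated entries amounts to finitely many relations as above, one for each equality pattern. Thus the usual structures M_n, with one unrestricted n-ary relation, are included.

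Following [HM1], such a structure is *geometrically prime* if it is interpretable in each of its rank-preserving reducts with isomorphic geometry. Interpretations may use parameters.

### Previous results

- Hasson and Mermelstein [HM1] constructed a proper reduct M_s of M with the same geometry. They asked whether M_s is bi-interpretable with M, and whether M_s in turn has proper reducts with the same geometry.
- Mermelstein [Me] proved that, for one relation of a fixed arity n ≥ 3, the structures with different symmetry groups have isomorphic pregeometries and are isomorphic to proper reducts of one another. This gives an infinite descending chain of reducts.
- Evans and Ferreira [EF] proved that the geometries of the M_n, n ≥ 3, are pairwise non-isomorphic.
- Hasson and Mermelstein [HM2] found reducts of M_n with the pregeometry of M_{r(n−r+1)}, for 0 < r < n. They asked whether the pregeometry of every M_k, k > n, occurs.

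These results on reducts concern particular, explicitly defined ones. Primeness concerns all reducts, and I know of no earlier result deciding it.

### New results

A *reduct* of M is a structure N with universe M, in a countable language, whose relations are definable in M over a fixed finite set. Let p be the generic type of M and p_N its restriction to N. Call a *N-generic over B* if it realises p_N restricted to B. Since N is ω-stable, p_N is definable in N over a finite set.

Call N *non-disintegrated* if, for some such finite set C, there is a triple in which each entry is N-generic over C and any one other entry, but not over C and both others.

If N has Morley rank ω, then p_N is its unique 1-type of rank ω, because ranks do not increase in reducts. In that case N is non-disintegrated exactly when the geometry of p_N is non-trivial: localise a circuit at all but three of its points.

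**Theorem A.** *Let N be a non-disintegrated reduct of M and let L be any signature. There are a generic set D ⊆ M and relations on D, all definable in N over one finite set, which make D isomorphic to M_L. If N = M, one can take D = M and use no parameters.*

**Corollary B.**

1. *M and all M_n (n ≥ 3) are geometrically prime. All their rank-preserving reducts with non-trivial geometry, including M_s, are mutually interpretable.*
2. *Every non-disintegrated reduct of M has a proper reduct with the geometry of M. It also has a family of reducts ordered like (𝒫(ω),⊆), all with the geometry of M_3.*
3. *For all k,n ≥ 3, M_k is isomorphic to a reduct of M_n.*

Part 3 answers the question of [HM2], and part 2 answers the second question of [HM1]. Part 1 answers the first in the sense of mutual interpretability, which is the sense relevant to primeness. I make no claim about bi-interpretability in the strict sense, or about the collapsed structures.

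The main difficulty is to define in an arbitrary N a non-trivial hypergraph satisfying δ ≥ 0. Section 3 produces a type-definable one, and Sections 4 and 5 turn it into a definable one. Section 6 recovers M_L from it.

## 2. Preliminaries

Hypergraphs are 3-uniform. Subhypergraphs need not be induced, but a set of vertices carries the induced structure. Distance, girth and being a forest refer to the vertex–edge incidence graph.

A structure is *sparse* if δ ≥ 0 on all its finite subsets. A finite set A is *strong* in B, written A ≤ B, if δ(X) ≥ δ(A) for all finite X with A ⊆ X ⊆ B. It is *k-strong* if this holds whenever |X∖A| ≤ k. For subsets of M these notions refer to R unless another relation is named.

We use the following standard facts; see [H] and [EF].

- δ is submodular. Every finite X ⊆ M lies in a least strong set ⟨X⟩, which is finite.
- If A ≤ M and A ≤ B are finite, then B embeds strongly in M over A. Isomorphisms between finite strong sets extend to automorphisms. The same holds for M_L, which is characterised by countability, sparsity and this extension property.
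- d(X) = δ(⟨X⟩) is the rank function of a pregeometry cl, and ⟨X⟩ ⊆ cl(X).
- M is saturated and ω-stable of Morley rank ω. Its unique 1-type of rank ω is p, and a realises p over X exactly when a ∉ cl(X).

A *triangle* is a three-element circuit of cl. Two elements of rank 1 are *parallel* if they have the same closure.

We usually work over a finite strong set C. We then delete C from M and regard the traces of edges not contained in C as R-edges. These have size at most 3 and are counted with multiplicity. Thus δ(X) means δ(X∪C) − δ(C), and closures and isomorphisms are over C. The facts above persist.

**Lemma 2.1 (locality).** *For each C-definable relation P there is k such that all isomorphisms between finite k-strong sets preserve P.*

*Proof.* Otherwise, in an ultrapower, some isomorphism between strong sets fails to preserve P at a tuple ā. Its restriction to the finite set ⟨ā⟩ contradicts the saturation and homogeneity of M. ∎

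Part (i) of the next lemma is an argument from [Me].

**Lemma 2.2 (duplication).**

(i) *Let 𝒮 be a sparse, Aut(M/C)-invariant relational structure on a subset of M. Every finite strong set meets 𝒮 in an 𝒮-strong set.*

(ii) *Let P_0 ⊇ P_1 ⊇ … be C-definable hypergraphs with sparse intersection. For each u there are n,k such that the following hold whenever U is k-strong, |U| ≤ u and H ≤ U.*

- (a) *Any set 𝒟 of P_n-edges in U, none contained in H, has at least |𝒟| vertices outside H.*
- (b) *If U∖H = T_1 ⊔ T_2 and no R-edge of U meets both parts, then no P_n-edge in U meets both parts.*

*Proof.* (i) Suppose H ≤ U ≤ M, with |U| ≤ u, and some set 𝒟 of instances in U, none in H, has fewer than |𝒟| vertices outside H. Strongly embed the free amalgam of u+1 copies of U over H. Each copy is strong, so it carries a copy of 𝒟. Together these have more instances than vertices, a contradiction.

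(ii) By saturation, choose n so that P_n is sparse on all sets of size at most u(u+1). Choose k for P_n by Lemma 2.1. The preceding argument proves (a).

For (b), freely amalgamate u+1 copies of each H∪T_i over H and embed the result strongly. The union of H, a copy of T_1 and a copy of T_2 is always a strong copy of U. An edge meeting both parts would give (u+1)² edges on at most u(u+1) vertices. ∎

### Planting

Let A be finite and strong. Let Λ be a finite hypergraph with Λ∩A = A_0 ≤ Λ. Assume that two edges share at most one vertex and that each edge has at most one vertex in A. For each edge e choose a *model*: a triple e′ ⊆ M such that e′∩A = e∩A and e′∖A is a circuit over A.

Let G_e be a copy of ⟨A∪e′⟩ over A in which e plays the role of e′. Glue the G_e along A and the vertices of Λ, with no further identifications or edges. For a subset X ⊇ A of the result,

δ(X) − δ(A) = |(X∩Λ)∖A| + Σ_e [δ(X∩G_e) − δ(A) − |(X∩e)∖A|].

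A summand is at least 0 if e ⊄ X, and at least −1 otherwise. Hence

**(1)** δ(X) − δ(A) ≥ δ_Λ(X∩Λ) − |A_0|.

Equality holds if X consists of A, a set Y with A_0 ⊆ Y ⊆ Λ, and the G_e with e ⊆ Y.

By (1), the glued structure embeds strongly in M over A. We call this *planting* Λ. If A = ∅, then d(Y) = min{δ_Λ(Y′) : Y ⊆ Y′ ⊆ Λ} for all Y ⊆ Λ.

### Orientations

As in Evans [E], Hall's theorem assigns to each edge of a finite sparse structure one of its vertices, its *owner*, with different edges having different owners.

In a substructure X, draw arrows from the owner of each edge of X to the other vertices of that edge. Out-degrees are at most 2. A *root* of X is a vertex owning no edge of X, so δ(X) is the number of roots. A subset closed under arrows is strong in X.

### Gadgets

Coding relations by configurations of other relations is used in [EF] and [Me]. We need the following version.

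**Lemma 2.3.** *For each n ≥ 1 there is c ≥ n such that, for every g, there is a finite hypergraph Γ with n distinguished vertices, its terminals, satisfying:*

- (G1) *δ(Γ) = n−1. A non-empty proper subhypergraph containing t terminals has δ ≥ max(1,t).*
- (G2) *A proper subhypergraph with δ ≤ n−1 is a forest with at most c vertices.*
- (G3) *The terminals have distinct degrees between 4 and c. The other vertices have degree 2 or 3.*
- (G4) *The girth, the number of vertices and the distances between terminals all exceed g.*

*Proof.* Put m = 2+4+…+2ⁿ and c = 3m. Cubic bipartite graphs of arbitrarily large girth exist [ES]. Hence so do 3-regular hypergraphs of arbitrarily large girth, and these have δ = 0. In one of very large girth, take a minimal subhypergraph Γ_0 that is not a forest and has δ ≤ m−1.

In a forest, δ is the number of components plus the number of edges, and there are at most 2δ vertices. Since Γ_0 is very large, minimality gives δ(Γ_0) = m−1 and minimum degree at least 2.

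Choose m vertices of Γ_0 at pairwise distances greater than g+2m. Identify them in groups of sizes 2,4,…,2ⁿ to form the terminals of Γ. Then δ(Γ) = n−1, and (G3) and (G4) hold.

A proper X ⊂ Γ with δ(X) ≤ n−1 has a proper preimage in Γ_0 with δ ≤ m−1. This preimage is a forest with fewer than m edges and at most 2m vertices. So X is a forest whose terminals lie in different components. This gives (G1) and (G2). ∎

## 3. A sparse type-definable hypergraph

**Proposition 3.1.** *Let N be non-disintegrated. Over some finite strong set there are N-definable hypergraphs P_0 ⊇ P_1 ⊇ … whose intersection is sparse and contains a triangle.*

Take a triple witnessing non-disintegration over C_0. Let C ⊇ C_0 be finite and strong, containing the parameters defining N. Conjugate the triple in N over C_0 so that its first two entries are independent over C. It is then a triangle over C. Let τ be its N-type over C. We work over C.

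Let cl_N(B) be the set of elements not N-generic over C∪B. This operator is Aut(N/C)-invariant, and cl_N(B) ⊆ cl(B).

**Lemma 3.2.** *cl_N is a pregeometry. Every finite tuple has an N-conjugate over C on which cl_N and cl induce the same matroid.*

*Proof.* If B is finite and a ∉ cl_N(B), an automorphism of N over C∪B moves a outside cl(B). This shows that b ∈ cl_N(B) and a ∈ cl_N(Bb) imply a ∈ cl_N(B). If a ∉ cl_N(B) and b ∉ cl_N(Ba), two such moves make a,b independent over B, so a ∉ cl_N(Bb). This is exchange.

Now move a cl_N-basis of the tuple to a cl-independent set. Every other cl_N-basis has the same size and spans the tuple for cl, so it is cl-independent too. ∎

*Points* and *lines* are cl-closed sets of ranks 1 and 2. A *configuration* S consists of finitely many points and lines and some incident pairs of them, called *flags*. Put

β(S) = #points + 2·#lines − #flags.

The next lemma is a form of Hrushovski's flatness.

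**Lemma 3.3.** *β(S) is at least the rank of the set of points of S.*

*Proof.* Add all missing flags and discard lines with at most two points. Take a finite strong A containing a generator of each point. Add, with their flags, all points on the remaining lines that have a generator in A. None of this increases β or changes the rank.

The intersections of A with cl(∅), with a point and with a line have δ equal to 0, 1 and 2 respectively. So a line with t points contains exactly t−2 edges of A that lie in no single point. These edge sets are disjoint for different lines. The union of the points therefore meets A in a set with δ ≤ β(S). ∎

Let Π be the abstract configuration with twelve points x_i,y_i,z_i,w_i (i ∈ ℤ/3), four *main lines*

{w_0,w_1,w_2} and {x_i,y_{i+1},w_i} (i ∈ ℤ/3),

and three *auxiliary lines* λ_i = {x_i,y_i,z_i}. The x_i are its terminals. No non-trivial automorphism of Π fixes z̄ = (z_0,z_1,z_2).

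Any two main lines are joined by exactly one *connection*, which is either a point w_i or a path x_i–λ_i–y_i. We have β(Π) = 5 and:

**(2)** If Π′ is a proper subconfiguration containing z̄ and t terminals, then β(Π′) ≥ 3+t. If it also contains two main lines, then β(Π′) ≥ 6.

To check this, count the flag (z_i,λ_i) with its connection. A connection contributes −1 to β if it is present with all its flags, and at least 0 otherwise. With j = 2 or 3 main lines we get β(Π′)−3 ≥ 2j−j(j−1)/2 = 3. With four we get at least 8−5 = 3. For j ≤ 1, a connection contributes at least 1 if its terminal is present and neither of its main lines is. This suffices, since each main line misses at least one of the three connections containing terminals.

As a hypergraph, Π has δ ≥ 3 on every set containing two lines. Indeed, the intersection graph of its lines is K_4 with three edges subdivided. This graph is 2-degenerate, so any j ≥ 2 of its vertices span at most 2j−3 edges.

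The triangles (a,b,c) realising τ form a type-definable set, and each lies in a finite set with δ = 2. By saturation, |⟨abc⟩| is bounded on this set. Choose such a triangle **maximising the number of elements of ⟨abc⟩ parallel to a**.

Plant Π with A = ∅, using this triangle as the model of every line. On each line containing a terminal, the terminal plays the role of a. By the estimates above:

- any two points of the planted Π are independent, and its dependent triples are exactly its lines;
- z̄ together with any two terminals is a basis of Π;
- each G_e is strong, so each line realises τ.

Call a realisation of the N-type of this planted Π a *frame*.

**Lemma 3.4.** *If corresponding entries of two frames are cl_N-parallel, the frames have the same terminals.*

*Proof.* We may assume that the first frame is the planted one. Mark the entries of the second with stars. Corresponding entries are then also cl-parallel.

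Let x be a terminal, with lines (x,a_i,b_i) for i = 1,2. Put G_i = ⟨x a_i b_i⟩ and G_i\* = ⟨x\* a_i\* b_i\*⟩. The union G = G_1∪G_2 is strong and is a free amalgam over {x}. So for W ⊆ G∖{x},

**(3)** δ(W) = δ(W∩G_1) + δ(W∩G_2).

Take a finite strong A containing all these sets. Put K_i = A∩(cl(a_i)∪cl(b_i)) and F_i = K_i∪G_i\*. Submodularity gives δ(K_i) ≤ 2. It gives δ(F_i) ≤ 2, because a_i\*,b_i\* ∈ K_i∩G_i\*. It gives δ(F_1∪F_2) ≤ 3, because x\* ∈ F_1∩F_2. Comparing with ranks, all these sets are strong.

The strong set (F_1∪F_2)∩G has δ = 3. If it omitted x, (3) would give δ ≥ 4. So, say, x ∈ F_1, and hence G_1 ⊆ F_1. Elements parallel to x are not in K_1, so those in G_1 all lie in G_1\*. By maximality G_1\* contains no others. Thus x\* ∈ G_1.

The strong set F_2∩G now has δ = 2 and contains x\*,a_2,b_2. By (3) it contains x. The same argument gives x\* ∈ G_2. Hence x\* = x. ∎

*Proof of Proposition 3.1.* Let q consist of the sets of terminals of frames having the given z̄. By saturation, q is an intersection of a decreasing sequence of hypergraphs N-definable over the strong set C∪z̄. It contains a triangle over that set. We show that q is sparse.

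Take m edges of q and frames for them, and apply Lemma 3.2 to all these frames at once. Each frame now generates a configuration isomorphic to Π, of rank at least 5, with no additional incidences. These m configurations are distinct, by Lemma 3.4 and the rigidity of Π over z̄.

No two of them share two main lines. Otherwise their union has β ≥ 5 by Lemma 3.3, so their intersection has β ≤ 5, and (2) makes them equal.

Next, in any non-empty subfamily some member has a flag belonging to no other member. Let S be the union of the subfamily. Consider the graph formed by its auxiliary lines and its points other than the z_i. An auxiliary line contains exactly one z_i, and a main line contains none. So each component of this graph, with its flags to z̄, contributes at most 1 to β(S). A main line with f ≥ 3 flags contributes 2−f ≤ −f/3.

Since β(S) > 3, some component has at most two flags to main lines. Any member meeting that component has a whole connection there, and so uses both flags and two distinct main lines. Thus only one member meets it, as required.

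We can therefore order the configurations so that each has a flag not in the earlier ones. Start with the points of z̄ and the set X of all terminal points, and add the configurations in order. Each meets the preceding union in a proper subconfiguration containing its terminals, so by (2) it lowers β. Lemma 3.3 gives 3 ≤ 3+|X|−m. Hence the m edges have at least m vertices. ∎

## 4. Sparsity at large girth

Compactness only makes each P_n sparse up to a bounded size. The following theorem removes the size bound when the girth is large.

**Theorem 4.1.** *Let P_0 ⊇ P_1 ⊇ … be C-definable hypergraphs with sparse intersection. There are n,g with the following property. Suppose Λ is a finite hypergraph of girth greater than g, and π: Λ → M maps edges to P_n-edges. Suppose distinct edges at distance at most g have distinct images. Then δ(Λ) ≥ 0.*

*Proof.* Put s_3 = 3. For j = 3,2,1,0, put u_j = s_j·2^{s_j}, take n_j,k_j from Lemma 2.2(ii) for u_j, and put s_{j−1} = s_j+k_j+u_j. Let n = max n_j and s = s_0. The conclusions of Lemma 2.2(ii) for each P_{n_j} also hold for P_n.

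All later constants depend only on s, and g is chosen last, sufficiently large. We repeatedly use the following fact, valid when g ≥ 2w³.

**(4)** A connected set of edges of Λ whose images lie in a set of size w has at most w³ members.

Indeed, a connected subset with w³+1 members would have distinct images.

### Pieces and cones

For each edge e of Λ there is a *piece* G_e ⊇ π(e) such that, with j = δ(G_e):

**(5)** |G_e| ≤ s_j, the set G_e is (k_j+u_j)-strong, and δ(X) > δ(G_e) whenever π(e) ⊆ X ⊊ G_e.

To construct it, start with π(e). While the current set has δ = j and is not (k_j+u_j)-strong, add an inclusion-minimal set of at most k_j+u_j vertices that lowers δ. The last clause of (5) follows from minimality and submodularity.

Orient the R-edges in the union of the pieces. An *apex* of a set U is a vertex from which all of U is reachable along arrows of U. Let T(U) be the set of apexes. If non-empty, it is strongly connected and receives no arrow from the rest of U. A *cone* is a set with an apex and at most two roots.

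**Claim 1.** *Every piece is a cone.*

Let S be a source strong component of the digraph on G_e. Its complement is closed under arrows, so δ(G_e∖S) ≤ δ(G_e). By (5), S meets π(e). No R-edge meets two source components, so Lemma 2.2(ii)(b) shows that there is only one. Thus G_e has an apex. If δ(G_e) = 3, then by (5) G_e = π(e) has no R-edges, which is impossible. □

Write S_e = T(G_e).

**Claim 2.** *Let U,U′ be cones with a common apex. Then U∪U′ is a cone and T(U∪U′) ⊇ T(U)∪T(U′). If neither contains the other, then δ(U∪U′) ≤ min(δ(U),δ(U′)). Adding to U any number of cones of size at most w, each with an apex in T(U), adds at most 2^{w+1} vertices.*

The assertion about apexes is immediate. A path in U′ from the common apex to U′∖U leaves U at a root of U that is not a root of U′. If neither cone contains the other, each therefore loses a root, and δ(U∪U′) ≤ δ(U)+δ(U′)−2. In the last assertion, every new vertex is fewer than w steps from a root of U. □

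### Clusters

For a set 𝒞 of edges of Λ put

U(𝒞) = ⋃_{e∈𝒞} G_e,  T(𝒞) = T(U(𝒞)),  Y(𝒞) = {y ∈ ⋃𝒞 : π(y) ∈ T(𝒞)}.

Define *clusters* recursively. A single edge is a cluster, and the union of two clusters whose Y-sets meet is a cluster.

Clusters are connected. By Claim 2, U(𝒞) is a cone, T and Y grow under these unions, and S_e ⊆ T(𝒞) for e ∈ 𝒞. Call 𝒞 *small* if |T(𝒞)| ≤ 2s, and *large* otherwise. A small cluster has |U(𝒞)| ≤ 2s·2^s.

In Claims 3–5 fix a cluster 𝒞 and write U,T,Y for its three sets. For e ∈ 𝒞, let a(e) be the number of roots of G_e in T.

**Claim 3.** *|e∩Y| ≥ 1+a(e). If a(e) = 0, then T = S_e.*

The set H = G_e∖T is closed under arrows of G_e, so δ(G_e) = δ(H)+a(e). If H∪π(e) ≠ G_e, then (5) gives δ(G_e) < δ(H)+|e∩Y|. Otherwise π(e) contains all of G_e∩T, which includes a(e) roots and a non-root, namely an apex of G_e.

Paths between vertices of T stay in T and can leave G_e only at a root of G_e. So if a(e) = 0, then T lies in G_e and is strongly connected there. □

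**Claim 4.** *If 𝒞 is small, then |Y| ≥ |𝒞|.*

By (4), 𝒞 has bounded size. So it is a tree, and π is injective on its edges. If all a(e) ≥ 1, the incidence forest between 𝒞 and Y has at least 2|𝒞| edges, and we are done.

Otherwise T = S_e for some e. Choose an inclusion-maximal piece G of 𝒞 containing G_e. Then T(G) = T. Build U from G by adding pieces one at a time, skipping those already covered. No added piece contains the current union, by the maximality of G. So Claim 2 gives δ(U) ≤ j, where j is the least value of δ among the pieces used, including G.

All used pieces have size at most s_j and an apex in T ⊆ G. Hence |U| ≤ u_j. One of them has δ = j and is (k_j+u_j)-strong. Since δ(U) ≤ j, it follows that U is k_j-strong. Now apply Lemma 2.2(ii)(a) with H = U∖T and 𝒟 = π(𝒞). □

**Claim 5.** *Suppose 𝒞 is large and e ∈ 𝒞. Then |e∩Y| ≥ 2. Moreover, there is e′ ∈ 𝒞 with e′ ⊆ Y such that every vertex of π(e) is reachable from G_{e′} in at most 3s steps.*

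The first assertion follows from Claim 3. Call a piece G_f *full* if a(f) = 2. By Claim 3, f ⊆ Y in that case.

For a cluster ℬ occurring in the construction of 𝒞, let a(ℬ) be the number of roots of U(ℬ) in T. We show by induction that U(ℬ)∩T is covered by full pieces and at most 2−a(ℬ) other pieces. This is clear for a single edge.

Let ℬ = ℬ_1∪ℬ_2. If U(ℬ_1)∩T ⊆ U(ℬ_2), then a(ℬ) ≤ a(ℬ_2) and the cover for ℬ_2 works. The symmetric case is the same. Otherwise the paths in the proof of Claim 2 can be taken inside T. They give a(ℬ) ≤ a(ℬ_1)+a(ℬ_2)−2, so the union of the two covers works.

Thus all but at most 2s vertices of T lie in full pieces, and at least one does. As T is strongly connected, S_e is reachable from a full piece in at most 2s steps. Fewer than s further steps reach each vertex of π(e). □

### Counting

Starting from single edges, repeatedly merge two small clusters whose Y-sets meet. This ends with a partition of the edges into clusters, which we call *units*. Distinct small units have disjoint Y-sets. Every unit has |U| ≤ ρ := 4s·2^s. If all units are small, Claim 4 finishes the proof, so assume otherwise.

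For each large unit ℬ put ℬ⁰ = ℬ. Let ℬ^{i+1} be the union of ℬ^i and all units whose Y-sets meet Y(ℬ^i). These are large clusters. By Claim 2,

|U(ℬ^i)| ≤ ρ_i := ρ + i·2^{ρ+1}.

Put E_i = ⋃_ℬ ℬ^i and Y_i = ⋃_ℬ Y(ℬ^i).

Let κ = (s·2^{3s+1})³ and ε = 1/(2κ). Choose J with (1+ε)^J > ρ_J³. By (4), |E_J| ≤ ρ_J³|E_0|. So we can fix i < J with

|E_{i+1}| ≤ (1+ε)|E_i|.

The units outside E_{i+1} are small, and their Y-sets are disjoint from Y_i and from one another. By Claim 4, it now suffices to prove

**(6)** |Y_i| ≥ (1+ε)|E_i|.

Let I be the bipartite graph on E_i ⊔ Y_i joining e to y when, for some ℬ, we have e ∈ ℬ^i and y ∈ e∩Y(ℬ^i). It is a subgraph of the incidence graph of Λ.

By Claim 5, each e ∈ E_i has degree at least 2. Charge e to an edge e′ of degree 3 supplied by that claim. The edges charged to e′ are within distance 2ρ_J³ of it, so they have distinct images. These images lie among the at most s·2^{3s+1} vertices within 3s steps of G_{e′}. Hence at most κ edges are charged to e′, and I has at least (2+2ε)|E_i| edges.

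Suppose (6) fails. Then I has at least 1+η times as many edges as nodes, where η = ε/(2+ε). Take a minimal non-empty subgraph with this property, and put ℓ = ⌈1/η⌉. It has minimum degree at least 2. It has no path on ℓ nodes of degree 2, since deleting them would remove at most ℓ+1 ≤ (1+η)ℓ edges. So non-backtracking walks in it branch at least once in every ℓ steps. For 2r < g, some ball of radius r in I therefore has at least

2^{⌊(r−1)/ℓ⌋}

nodes.

On the other hand, balls in I grow polynomially. Given a centre, let W_0 be a cone U(ℬ^i) such that the centre belongs to ℬ^i or Y(ℬ^i). Obtain W_{t+1} from W_t by adding every cone U(ℬ^i) having an apex in T(W_t). By induction, a node y within distance t of the centre has π(y) ∈ T(W_t), and a node e within that distance has G_e ⊆ W_t and S_e ⊆ T(W_t). By Claim 2 and (4), the ball of radius r has at most

4(ρ_J + r·2^{ρ_J+1})³

nodes. Choosing r large, and then g, gives a contradiction. This proves (6). ∎

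## 5. A sparse definable hypergraph

**Proposition 5.1.** *Over some finite strong set, a non-disintegrated N defines a sparse hypergraph containing a triangle.*

*Proof.* Take q = ⋂P_n from Proposition 3.1 and work over its parameter set. Take n,g from Theorem 4.1. Let Γ be a gadget with three terminals, given by Lemma 2.3 for g+10.

Plant Γ, using a triangle of q as the model of every edge. By (G1) and (G2), its edges and its terminal triple are triangles. In particular each G_e is strong, so the planted edges belong to q.

Two terminals form a strong set, which is q-strong by Lemma 2.2(i). So every finite subhypergraph of q containing Γ has δ ≥ 2. By saturation there is n′ ≥ n such that the planted Γ is *good*: every subhypergraph of P_{n′} containing it and having at most 2|Γ| vertices has δ ≥ 2.

Let Q consist of the terminal sets of good copies of Γ in P_{n′}. It is N-definable and contains a triangle. It remains to prove sparsity.

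The union of two good copies has δ ≥ 2, so their intersection has δ ≤ 2. By (G2):

**(7)** If distinct good copies share an edge, their intersection is exactly that edge with its three vertices.

Take m edges of Q on a vertex set X, and choose a good copy for each. Glue disjoint abstract copies of these along their terminals. The result has δ = |X|−m and a natural map π to M. For each x ∈ X, identify edges through x that have the same image, together with their corresponding vertices. Each identification removes one edge and two vertices. The resulting hypergraph Λ therefore has δ(Λ) ≤ |X|−m.

The *star* of x, consisting of the edges through x and their vertices, is a tree in Λ. A path that leaves a star and next reaches a star, possibly the same one, runs inside a single gadget. By (G4) it is longer than g. Hence Λ has girth greater than g. Also, edges at distance at most g lie either in one gadget or in two gadgets with a common terminal x.

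Suppose two such edges have the same image. In the first case they are equal. In the second, (7) shows that they contain x, so they have been identified. Theorem 4.1 now gives 0 ≤ δ(Λ) ≤ |X|−m. ∎

## 6. Recovering M_L

**Proposition 6.1.** *Work over a finite strong C. Let P be a C-definable sparse hypergraph containing a triangle, and put*

D = {v : for u generic over v, there is w with {v,u,w} ∈ P}.

*For every signature L there are relations on D, definable without parameters from D and P, making D isomorphic to M_L. Their restriction to any L′ ⊆ L gives M_{L′}, and p restricts to the generic type of each of these structures.*

*Proof.* The set D is C-definable because p is definable. It contains all generic points, because all independent pairs have the same type. For the same reason P contains triangles over every finite strong A.

Suppose v ∈ A∩D, the point u is generic over A, and {v,u,w} ∈ P. We claim that **{u,w} is a circuit over A**.

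If w ∈ cl(A), enlarge A within cl(A) to contain w. Then every generic point forms an edge with v,w. A triangle of P over A adds three vertices and at least four edges, contrary to Lemma 2.2(i). If instead u,w are independent over A, then four independent points add six edges through v, again a contradiction. This proves the claim.

**The relations.** Choose k for both P and D by Lemma 2.1. Enumerate L as R_0,R_1,…. Let c serve in Lemma 2.3 for all its arities, and put c′ = c(2c+1)^c. Choose pairwise non-isomorphic gadgets Γ_i of the appropriate arities, with g much larger than k and greater than 2c′.

Call a copy of Γ_i in P *isolated* if it shares at most c vertices with every other copy of any of Γ_0,…,Γ_i. Declare that R_i holds of a tuple from D when, up to the prescribed symmetries, it is the terminal tuple of an isolated copy of Γ_i.

**Sparsity.** Take a finite non-empty family of isolated copies and orient their union. Call v *deep* in a copy if no root of that copy is reachable from v, within the copy, in at most c steps. Each copy has at most c′ vertices that are not deep in it.

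If v is deep in a copy, everything reachable from v in at most c steps lies in that copy. There are more than c such vertices. Otherwise they would span a non-empty proper subhypergraph with no roots, contrary to (G1). By isolation, a vertex is therefore deep in at most one copy.

Each copy has more deep vertices than non-deep ones. So some deep vertex lies in only one copy, and that copy has an edge belonging to no other.

Now take m instances on a set X. By (G3), they have m distinct witnessing copies. Order these so that each has an edge not in the earlier ones. Starting with X and no edges, each added copy lowers δ, by (G1). Since P is sparse, m ≤ |X|.

**Extension.** Let A_0 be finite and L-strong in D, and put A = ⟨A_0⟩. It suffices to realise minimal strong L-extensions B of A_0. These either add one point and no instances, or have δ(B) = δ(A_0).

*Case 1: one free point.* Take b generic over A. By Lemma 2.2(i), A and A∪{b} are P-strong and meet D in L-strong sets. By (G1), a copy witnessing an instance in A∪{b} lies inside A∪{b}. If b were one of its terminals, it would add at least four P-edges to A, which is impossible. So there is no new instance, and A_0∪{b} is the required L-strong extension. This also proves the assertion about p.

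*Case 2: δ(B) = δ(A_0).* Form Λ from the vertices of B by attaching a fresh gadget for each instance not contained in A_0. By (G1), A_0 ≤ Λ and δ(Λ) = |A_0|. Plant Λ over A. As models use triangles of P over A for edges missing A_0, and the triples {v,u,w} above for edges containing v ∈ A_0.

We check that each G_e is k-strong, as is A∪{b} for b ∈ B∖A_0. Let A_0 ⊆ Y ⊆ Λ with |Y∖A_0| ≤ k+3. Split Y∖A_0 into components, joining vertices that lie in a common edge of Y. By (G4), each component with its edges is a tree attached to A_0 at most once. If it has t edges, its contribution to δ_Λ(Y)−|A_0| is t when attached and t+1 otherwise.

This contribution is always at least 1, and at least 2 if the component contains an edge missing A_0. The value of δ(G_e)−δ(A) is 1 if e meets A_0 and 2 otherwise. So (1) proves the required k-strongness. By locality, all planted edges belong to P, and B ⊆ D.

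Since A is P-strong and Λ adds equally many vertices and edges, A∪Λ is P-strong. Its only P-edges not contained in A are those of Λ.

We next show that each planted gadget Γ is isolated. Let Γ\* be a copy in P of any of the gadgets. If it is not contained in A∪Λ, its part in that P-strong set is proper and has δ ≤ δ(Γ\*). By (G2), this part has at most c vertices. If Γ\* contains no non-terminal vertex of Γ, they also share at most c vertices.

In the remaining case we show that Γ\* = Γ. Let Z = Γ\*∩Γ, containing t terminals of Γ. Obtain Z′ from Γ\* by deleting the edges and non-terminal vertices of Γ. Those vertices have degree at most 3 in A∪Λ. So Z′ is a proper subhypergraph containing all terminals of Γ\*, and (G1) gives δ(Z′) ≥ δ(Γ\*)+1. Since

δ(Z) + δ(Z′) = δ(Γ\*) + t,

we get δ(Z) ≤ t−1. By (G1), Z = Γ. The terminals of Γ are now terminals of Γ\*, by (G3). Applying (G1) in Γ\* gives Γ = Γ\*.

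All instances of B therefore hold in D. Since A_0 is L-strong and δ(B) = δ(A_0), there are no additional instances on B, and B is L-strong.

Thus D is countable and sparse and has the extension property, so it is isomorphic to M_L. The same arguments apply to any subset of the relations. ∎

## 7. Conclusion

*Proof of Theorem A.* Apply Proposition 6.1 to the hypergraph of Proposition 5.1. The set D is definable in N because p_N is. If N = M, apply Proposition 6.1 directly with P = R and C = ∅, for which D = M. ∎

*Proof of Corollary B.*

(1) By Theorem A, each M_n is isomorphic to a reduct of M. A rank-preserving reduct of M or M_n with non-trivial geometry is therefore a non-disintegrated reduct of M. It is interpretable in M, and by Theorem A it interprets M and every M_n.

(2) Apply Theorem A with ternary relations R_0,R_1,…. For S ⊆ {1,2,…} put

N_S = (M; D, R_0, (R_i)_{i∈S}).

By Proposition 6.1, this is the generic structure for these relations on D, together with the non-generic pure set M∖D. So it has the geometry of that generic structure.

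Let j ∉ S∪{0}. Over any finite L-strong subset of D, realise two strong extensions by three points, one with a single new R_j-instance and one with no new instance. They remain strong and become isomorphic in N_S, so they are conjugate there. Thus R_j is not definable in N_S, even with parameters. Hence N_S is a reduct of N_{S′} exactly when S ⊆ S′.

If R_0 is symmetric, N_∅ is a proper reduct of N with the geometry of M. If all R_i are unrestricted, every N_S has the geometry of M_3. This last fact is [EF, Theorem 3.1], which shows that any non-empty countable family of unrestricted ternary relations gives the same pregeometry as a single one.

(3) M_3 is a reduct of M_n [HM2, §1]. Discarding tuples with repeated entries gives the generic irreflexive ternary relation, by the assertion about sub-signatures in Proposition 6.1. Its symmetrisation is M [HM1, §8]. By Theorem A, M_k is isomorphic to a reduct of M. ∎
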